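\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Lap}{\triangle_\beta}

\begin{document}

\title{A short proof of the Schauder estimate on conical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Schauder estimate of Gui and Yin on the product of a two dimensional cone and a Euclidean space, for all cone angles and all orders. We expand the solution on spheres around a singular point and integrate a first order equation for each coefficient.
\end{abstract}

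\maketitle
\tableofcontents

\section{Introduction}

In this paper, we study the interior regularity of the Poisson equation on the space $X_\beta=\mathbb C\times\Real^{n-2}$, $n\geq2$, with the metric
\begin{equation*}
	g_\beta=\abs{z}^{2\beta-2}\abs{dz}^2+d\xi^2,\qquad \beta>0.
\end{equation*}
This metric is flat away from $\mathcal S=\set{z=0}$ and has cone angle $2\pi\beta$ along $\mathcal S$.

For $\beta<1$, a second order Schauder estimate on $X_\beta$ was proved by Donaldson \cite{D} from an expansion of the Green's function. Guo and Song \cite{GS1,GS2} gave another proof, based on approximation by smooth metrics and gradient estimates. De Borbon and Edwards \cite{dBE} gave one based on harmonic approximation and an iteration over scales. The papers \cite{GS2,dBE} also treat products of several cones, again at second order and for angles less than $2\pi$.

Gui and Yin \cite{GY} obtained an estimate for every $\beta>0$ and of every order. They replace $C^{k,\alpha}$ by a space $\mathcal U^q$, $q=k+\alpha$, of functions having expansions of order $q$ at the points of $\mathcal S$ (see Definition \ref{defn:U}). The order must avoid the discrete set
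\begin{equation*}
	\mathcal D=\set{j+l/\beta:\ j,l=0,1,2,\dots}.
\end{equation*}
Our purpose is to give a short proof of their main theorem, \cite[Theorem 7.1]{GY}. In the statement, $\hat B_r$ is the ball of radius $r$ about the origin of $X_\beta$.

\begin{thm}[Gui--Yin]\label{thm:main}
	Let $\beta>0$ and $q>0$, with $q,q+2\notin\mathcal D$. Every bounded weak solution of $\Lap u=f$ on $\hat B_2$ with $f\in\mathcal U^q(\hat B_2)$ belongs to $\mathcal U^{q+2}(\hat B_1)$, and
	\begin{equation*}
		\norm{u}_{\mathcal U^{q+2}(\hat B_1)}\leq C\left(\norm{u}_{C^0(\hat B_2)}+\norm{f}_{\mathcal U^q(\hat B_2)}\right)
	\end{equation*}
	with $C$ independent of $u$ and $f$.
\end{thm}

As in the work of Caffarelli \cite{C} and Han \cite{H} on $\Real^n$, the difficulty lies in a pointwise statement. Let $d$ be the distance to a singular point. If $\Lap v=O(d^q)$, then $v$ should be a harmonic generalized polynomial plus $O(d^{q+2})$. The proof in \cite{GY}, which is the only earlier one we know in this generality, has three stages. First, harmonic functions are expanded, using estimates for their $\xi$-derivatives and a bootstrap on two dimensional slices taken from \cite{Y}. Second, the truncated expansions are shown to be harmonic. Third, the right hand side is cut into dyadic pieces, a Poisson equation is solved for each piece, and the corrected solutions are summed.

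We replace these three stages by one computation on $v$ itself. A dimension count shows that the homogeneous harmonic generalized polynomials give an orthonormal basis of $L^2$ of the unit sphere of $X_\beta$. By Green's identity, each coefficient of $v$ in this basis satisfies a first order equation in the radius. We integrate it from the center if the degree is below $q+2$, and from the unit sphere otherwise. All the resulting kernels are dominated by a single one, so Minkowski's inequality estimates all the coefficients at once. We need no separate theory of harmonic functions, no auxiliary Poisson equation, no compactness argument and no iteration over scales. The only elliptic results we quote are the De Giorgi--Moser theorem and the Euclidean Schauder estimate, both of which are also used in \cite{GY}.

The ideas come from several places. Separating variables on a cone and splitting the modes at the prescribed rate of decay is classical for isolated singularities; see Kondrat'ev \cite{K} and Caffarelli, Hardt and Simon \cite{CHS}. For $n=2$, Yin \cite[Lemma 6.10]{Y} argues by Fourier series, a method that the appendix of \cite{GY} reports to be difficult to carry to higher dimensions. Closest to our approach is \cite{dBE}, where harmonic functions are expanded in the eigenfunctions of the singular sphere, obtained from the spectral theorem, and those of degree at most two are classified. Our dimension count imitates the usual theory of spherical harmonics \cite[Chapter IV]{SW}. The passage from the pointwise statement to the theorem follows \cite{GY}, and we prove it in full.

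Section \ref{sec:pre} fixes the notation and states the two quoted results. In Section \ref{sec:harmonic}, we derive the first order equation and construct the basis. Section \ref{sec:space} recalls the space $\mathcal U^q$, and Section \ref{sec:schauder} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
In the coordinates $\rho=\abs{z}^\beta/\beta$, $\theta=\arg z$ and $\xi$, we have
\begin{equation*}
	g_\beta=d\rho^2+\beta^2\rho^2d\theta^2+d\xi^2,\qquad
	\Lap=\partial_\rho^2+\frac1\rho\partial_\rho+\frac1{\beta^2\rho^2}\partial_\theta^2+\triangle_\xi.
\end{equation*}
We write $d(x,y)$ for the distance, $\hat B_r(x)$ for the open metric ball, $\tilde x$ for the projection of $x$ to $\mathcal S$, and $d=(\rho^2+\abs\xi^2)^{1/2}$ for the distance to the origin.

Let $e$ be the point $(\rho,\theta,\xi)=(1,0,0)$. Fix $c=c_\beta\in(0,1)$ such that $\hat B_c(e)$ is isometric to a Euclidean ball, and put $\tilde B_t=\hat B_{ct}(e)$. For $x=(\rho_0,\theta_0,\xi_0)\notin\mathcal S$, set
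\begin{equation*}
	(S_xw)(\rho,\theta,\xi)=w(\rho_0\rho,\ \theta_0+\theta,\ \xi_0+\rho_0\xi).
\end{equation*}
Thus $S_x$ is composition with a similarity. It turns functions on $\hat B_{ct\rho(x)}(x)$ into functions on $\tilde B_t$, and $\Lap S_xw=\rho(x)^2S_x\Lap w$.

Unless indicated otherwise, constants $C$ depend only on $n$, $\beta$, $q$, $c$ and the number $\delta$ in Definition \ref{defn:U}.

\subsection{Standard facts on the Poisson equation}
In the coordinates $(\rho\cos\theta,\rho\sin\theta,\xi)$, the metric $g_\beta$ is uniformly equivalent to the Euclidean one, its volume density is constant, and $\hat B_r$ is a Euclidean ball. So $\Lap$ is a uniformly elliptic operator in divergence form with bounded coefficients. Weak solutions are understood in $W^{1,2}_{loc}$. We use the following two results.

(E1) \cite[Theorems 8.17 and 8.22]{GT} A weak solution of $\Lap w=F$ with $F$ bounded is continuous. If it is defined on $\hat B_{2r}$, then
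\begin{equation*}
	\sup_{\hat B_r}\abs w\leq C\Big(r^{-n/2}\norm{w}_{L^2(\hat B_{2r})}+r^2\sup_{\hat B_{2r}}\abs F\Big).
\end{equation*}

(E2) \cite[Chapters 4 and 6]{GT} Let $k\geq0$ and $0<\alpha<1$. A bounded weak solution of $\triangle w=F$ on a Euclidean ball $B_r$, with $F\in C^{k,\alpha}(B_r)$, satisfies
\begin{equation*}
	\norm{w}_{C^{k+2,\alpha}(B_{r/2})}\leq C(n,k,\alpha,r)\left(\norm{w}_{C^0(B_r)}+\norm{F}_{C^{k,\alpha}(B_r)}\right).
\end{equation*}

We also need one formula. For an integer $m\geq0$, let $\Theta_m$ stand for $\cos m\theta$ or $\sin m\theta$. For $\gamma\geq m/\beta$ and a multi-index $\sigma$, we have, away from $\mathcal S$,
\begin{equation}\label{eqn:mono}
	\Lap(\rho^\gamma\Theta_m\xi^\sigma)=\Big(\gamma^2-\frac{m^2}{\beta^2}\Big)\rho^{\gamma-2}\Theta_m\xi^\sigma+\rho^\gamma\Theta_m\triangle_\xi\xi^\sigma.
\end{equation}
If the right hand side is locally bounded, then \eqref{eqn:mono} holds weakly across $\mathcal S$. Indeed, the gradient of $\rho^\gamma\Theta_m\xi^\sigma$ is locally $O(\rho^{\tau-1})$ for some $\tau>0$ (note that $\gamma=0$ forces $m=0$). Hence the function is in $W^{1,2}_{loc}$, and when we integrate by parts on $\set{\rho>\eta}$, the boundary term is $O(\eta^\tau)$.

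\section{Harmonic polynomials on $X_\beta$}\label{sec:harmonic}

For $\mu\in\Real$, let $\mathcal P_\mu$ be the span of the functions
\begin{equation*}
	\rho^{2j+m/\beta}\,\Theta_m\,\xi^\sigma,\qquad j,m=0,1,2,\dots,\quad 2j+m/\beta+\abs\sigma=\mu.
\end{equation*}
These are the $X_\beta$-monomials of degree $\mu$ in \cite{GY}. The space $\mathcal P_\mu$ is finite dimensional, and it is zero unless $\mu\in\mathcal D$. The first coefficient in \eqref{eqn:mono} vanishes when $j=0$, so $\Lap$ maps $\mathcal P_\mu$ to $\mathcal P_{\mu-2}$. We denote the kernel of this map by $\mathcal H_\mu$.

Let $\Sigma=\set{d=1}$. Using the dilations $(\rho,\theta,\xi)\mapsto(r\rho,\theta,r\xi)$, we write points as $r\omega$ with $r=d$ and $\omega\in\Sigma$. Then $g_\beta=dr^2+r^2g_\Sigma$. We denote by $\ip{\cdot}{\cdot}$ and $\norm{\cdot}_\Sigma$ the inner product and the norm of $L^2(\Sigma)$, with the area normalized to be $1$. For a function $w$, we put $w_r(\omega)=w(r\omega)$.

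\subsection{A first order equation}

\begin{lem}\label{lem:ode}
	Let $v$ be a weak solution of $\Lap v=F$ near the closure of $\hat B_1$, with $F$ bounded, and let $h\in\mathcal H_\mu$. Then $a(r)=r^{-\mu}\ip{v_r}{h}$ is locally absolutely continuous on $(0,1]$, and for almost every $r$,
	\begin{equation}\label{eqn:ode}
		a'(r)=r^{-\mu}\int_0^r\Big(\frac tr\Big)^{n-1+\mu}\ip{F_t}{h}\,dt.
	\end{equation}
\end{lem}

\begin{proof}
	Since $v$ is continuous and in $W^{1,2}$, the function $a$ is locally absolutely continuous and can be differentiated under the integral sign. Given $\psi\in C_c^\infty(0,1)$, consider the radial function $\phi(r)=-\int_r^1\psi$. Test the equation of $v$ with $\phi h$, test $\Lap h=0$ with $\phi v$, and subtract:
	\begin{equation*}
		\int_{\hat B_1}\psi\,(h\,\partial_rv-v\,\partial_rh)=-\int_{\hat B_1}\phi Fh.
	\end{equation*}
	By $h(r\omega)=r^\mu h(\omega)$ and Fubini's theorem, this reads
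	\begin{equation*}
		\int_0^1\psi(r)\,r^{n-1+2\mu}a'(r)\,dr=\int_0^1\psi(r)\int_0^rt^{n-1+\mu}\ip{F_t}{h}\,dt\,dr.
	\end{equation*}
	As $\psi$ is arbitrary, \eqref{eqn:ode} follows.
\end{proof}

\subsection{The harmonic polynomials are complete}

\begin{lem}\label{lem:basis}
	There are $h_i\in\mathcal H_{\mu_i}$, with $\mu_i\in\mathcal D$ and $\mu_i\to\infty$, whose restrictions to $\Sigma$ form an orthonormal basis of $L^2(\Sigma)$.
\end{lem}

\begin{proof}
	By homogeneity, restriction to $\Sigma$ is injective on each $\mathcal P_\mu$, so we regard these spaces as subspaces of $L^2(\Sigma)$. If $h\in\mathcal H_\mu$ and $v\in\mathcal H_\nu$, then $r^{\nu-\mu}\ip{v}{h}$ is constant by Lemma \ref{lem:ode}. Hence $\mathcal H_\mu\perp\mathcal H_\nu$ for $\mu\neq\nu$.

	Multiplication by $\rho^2+\abs\xi^2$ maps $\mathcal P_{\mu-2}$ to $\mathcal P_\mu$ and changes nothing on $\Sigma$. So, on $\Sigma$, the space $\mathcal P_\mu$ contains the orthogonal sum $\bigoplus_{j\geq0}\mathcal H_{\mu-2j}$. The two are equal, because
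	\begin{equation*}
		\sum_{j\geq0}\dim\mathcal H_{\mu-2j}\geq\sum_{j\geq0}\left(\dim\mathcal P_{\mu-2j}-\dim\mathcal P_{\mu-2j-2}\right)=\dim\mathcal P_\mu.
	\end{equation*}

	It remains to see that a function $w\in L^2(\Sigma)$ orthogonal to every $\mathcal P_\mu$ is zero. We parametrize $\Sigma\setminus\mathcal S$ by $(\theta,\xi)$, with $\abs\xi<1$ and $\rho=(1-\abs\xi^2)^{1/2}$. The area element is a constant multiple of $d\theta\,d\xi$. For each $\Theta_m$, the $L^2$ function
	\begin{equation*}
		\xi\mapsto(1-\abs\xi^2)^{m/(2\beta)}\int_0^{2\pi}w(\theta,\xi)\,\Theta_m(\theta)\,d\theta
	\end{equation*}
	on the unit ball is orthogonal to all polynomials in $\xi$, so it vanishes by the Weierstrass theorem. Thus all Fourier coefficients of $w$ in $\theta$ vanish, and $w=0$.
\end{proof}

\section{The generalized H\"older space}\label{sec:space}

The definitions in this section are those of \cite[Section 6]{GY}. The $\mathcal T$-monomials are the functions
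\begin{equation*}
	\rho^{2j+l/\beta}\,\Theta_m\,\xi^\sigma,\qquad j,m=0,1,2,\dots,\quad l=m,m+2,m+4,\dots,
\end{equation*}
and $2j+l/\beta+\abs\sigma$ is called the degree. Let $\mathcal T_q$ be the span of those of degree less than $q$. This is a finite dimensional space of continuous functions that are smooth away from $\mathcal S$. It contains $\mathcal P_\mu$ for $\mu<q$, and it is preserved by the translations in $\xi$ and by every $S_x$. We fix a norm $\norm{\cdot}_{\mathcal T}$ on it.

\begin{lem}\label{lem:solve}
	For each $Q\in\mathcal T_q$ there is $R\in\mathcal T_{q+2}$ with $\Lap R=Q$ and $\norm R_{\mathcal T}\leq C\norm Q_{\mathcal T}$.
\end{lem}

\begin{proof}
	By finite dimensionality, it is enough to solve the equation for a $\mathcal T$-monomial $Q=\rho^\gamma\Theta_m\xi^\sigma$. Since $\gamma+2>m/\beta$, formula \eqref{eqn:mono} shows that $\Lap(\rho^2Q)$ is a positive multiple of $Q$ plus a combination of $\mathcal T$-monomials of the same degree with smaller $\abs\sigma$. We conclude by induction on $\abs\sigma$.
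\end{proof}

\begin{defn}\label{defn:U}
	Fix $\delta\in(0,1]$. Let $q=k+\alpha\notin\mathcal D$, where $k\geq0$ is an integer and $0<\alpha<1$. The norm $\norm{w}_{\mathcal U^q(\hat B_r)}$ is the infimum of the numbers $\Lambda$ with the following properties, and $\mathcal U^q(\hat B_r)$ consists of the functions for which it is finite.

	{\rm(H1)} $\norm{w}_{C^{k,\alpha}(\hat B_r\cap\set{\rho\geq\delta})}\leq\Lambda$.

	{\rm(H2)} For every $p\in\mathcal S\cap\hat B_r$ there is $P_p\in\mathcal T_q$ with $\norm{P_p}_{\mathcal T}\leq\Lambda$ and
	\begin{equation*}
		\abs{w-P_p}\leq\Lambda\,d(\cdot,p)^q\qquad\text{on }\hat B_\delta(p).
	\end{equation*}

	{\rm(H3)} For every $x\in\hat B_r$ with $0<\rho(x)<\delta$,
	\begin{equation*}
		\norm{S_x(w-P_{\tilde x})}_{C^{k,\alpha}(\tilde B_{1/2})}\leq\Lambda\,\rho(x)^q.
	\end{equation*}
\end{defn}

\begin{rem}
	In \cite{GY}, $P_p$ is written in coordinates centered at $p$ and measured by its largest coefficient. This gives an equivalent norm, since $p$ stays in a bounded set. The balls in {\rm(H2)} and {\rm(H3)} may reach outside $\hat B_r$, but our proof uses $u$ and $f$ only on $\hat B_2$.
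\end{rem}

\section{The Schauder estimate on $X_\beta$}\label{sec:schauder}

The pointwise statement described in the introduction is the following lemma. We prove it first and then deduce the theorem.

\begin{lem}\label{lem:key}
	Let $q>0$ and $s=q+2\notin\mathcal D$. Let $v$ be a weak solution of $\Lap v=F$ near the closure of $\hat B_1$, with $F$ bounded. Suppose that $\abs v\leq1$ and $\abs F\leq d^q$ on $\hat B_1$. Then there is $H\in\mathcal T_s$ with $\Lap H=0$, $\norm H_{\mathcal T}\leq C$ and
	\begin{equation*}
		\abs{v-H}\leq Cd^s\qquad\text{on }\hat B_1.
	\end{equation*}
\end{lem}

\subsection{Proof of Lemma \ref{lem:key}}
Let $\varepsilon>0$ be the distance from $s$ to $\mathcal D$. With the basis of Lemma \ref{lem:basis}, define for $0<r\leq1$
\begin{equation*}
	a_i(r)=r^{-\mu_i}\ip{v_r}{h_i},\qquad G_i(r)=r^{-q-1}\int_0^r\abs{\ip{F_t}{h_i}}\,dt.
\end{equation*}
Lemma \ref{lem:ode} and the inequalities of Minkowski and Bessel give
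\begin{equation}\label{eqn:G}
	\abs{a_i'(r)}\leq r^{s-\mu_i-1}G_i(r),\qquad
	\Big(\sum_iG_i(r)^2\Big)^{1/2}\leq r^{-q-1}\int_0^r\norm{F_t}_\Sigma\,dt\leq1.
\end{equation}
We also have $\sum_ia_i(1)^2=\norm{v_1}_\Sigma^2\leq1$.

If $\mu_i<s$, then $\abs{a_i'(r)}\leq r^{\varepsilon-1}$. So $a_i$ has a limit $a_i(0)$ at $0$, and $\abs{a_i(0)}\leq1+1/\varepsilon$. Set
\begin{equation*}
	b_i=\begin{cases}a_i(0)&\text{if }\mu_i<s,\\ a_i(1)&\text{if }\mu_i>s,\end{cases}
	\qquad\qquad H=\sum_{\mu_i<s}b_ih_i.
\end{equation*}
The sum is finite, so $H\in\mathcal T_s$, $\Lap H=0$ and $\norm H_{\mathcal T}\leq C$.

Integrate the first inequality of \eqref{eqn:G} over $(0,r)$ if $\mu_i<s$, and over $(r,1)$ if $\mu_i>s$. On the interval of integration, $(t/r)^{s-\mu_i}\leq\min\set{t/r,r/t}^\varepsilon$. Hence, in both cases, the number $E_i(r)=r^{\mu_i}(a_i(r)-b_i)$ satisfies
\begin{equation*}
	\abs{E_i(r)}\leq r^s\int_0^1\min\set{\frac tr,\frac rt}^{\varepsilon}G_i(t)\,\frac{dt}t.
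\end{equation*}
The kernel does not depend on $i$, and its integral with respect to $dt/t$ is at most $2/\varepsilon$. By Minkowski's inequality and \eqref{eqn:G},
\begin{equation*}
	\Big(\sum_iE_i(r)^2\Big)^{1/2}\leq\frac2\varepsilon\,r^s.
\end{equation*}
The $i$-th coefficient of $(v-H)_r$ is $E_i(r)$ if $\mu_i<s$, and $E_i(r)+r^{\mu_i}a_i(1)$ if $\mu_i>s$. In the second case $r^{\mu_i}\leq r^s$, so Parseval's identity yields
\begin{equation*}
	\norm{(v-H)_r}_\Sigma\leq\Big(1+\frac2\varepsilon\Big)r^s\qquad\text{for }0<r\leq1.
\end{equation*}

It follows that $\norm{v-H}_{L^2(\hat B_{2r})}\leq Cr^{s+n/2}$ for $r\leq1/2$. Since $\Lap(v-H)=F$, (E1) gives $\abs{v-H}\leq Cr^s$ on the closure of $\hat B_r$. This is the desired bound where $d\leq1/2$. Where $d>1/2$, it holds because $v$ and $H$ are bounded. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We may assume that $\norm{u}_{C^0(\hat B_2)}+\norm{f}_{\mathcal U^q(\hat B_2)}<1$. Write $q=k+\alpha$, and let $Q_p\in\mathcal T_q$ be the polynomials given by (H2) for $f$. By (H1) and (H2), $\abs f\leq C$ on $\hat B_2$.

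{\bf Step 1: on the singular set.} Let $p\in\mathcal S\cap\hat B_1$. Since $f$ and $Q_p$ are bounded, (H2) implies $\abs{f-Q_p}\leq Cd(\cdot,p)^q$ on all of $\hat B_1(p)$. Let $R_p$ be the solution of $\Lap R_p=Q_p$ from Lemma \ref{lem:solve}. After translating $p$ to the origin and dividing by a constant, we apply Lemma \ref{lem:key} to $u-R_p$. Adding the resulting harmonic polynomial to $R_p$, we get $P_p\in\mathcal T_{q+2}$ with
\begin{equation}\label{eqn:H2}
	\Lap P_p=Q_p,\qquad\norm{P_p}_{\mathcal T}\leq C,\qquad\abs{u-P_p}\leq Cd(\cdot,p)^{q+2}\quad\text{on }\hat B_1(p).
\end{equation}
This proves (H2) for $u$.

{\bf Step 2: away from the singular set.} The interior of the set in (H1) for $f$ and the balls $\hat B_{c\rho(y)/2}(y)$ in (H3) for $f$ form an open cover of $\hat B_2\setminus\mathcal S$. As $\norm{Q_{\tilde y}}_{\mathcal T}\leq1$, we get $\norm{f}_{C^{k,\alpha}(K)}\leq C(K)$ for every compact $K\subset\hat B_2\setminus\mathcal S$. By (E2), also $\norm{u}_{C^{k+2,\alpha}(K)}\leq C(K)$ for every such $K$. Take $K=\set{d\leq3/2,\ \rho\geq\delta/8}$. This proves (H1) for $u$. Since $\norm{P_{\tilde x}}_{\mathcal T}\leq C$, it also proves (H3) at the points $x\in\hat B_1$ with $\rho(x)\geq\delta/4$.

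{\bf Step 3: near the singular set.} Let $x\in\hat B_1$ with $0<r=\rho(x)<\delta/4$. We claim that (H3) for $f$ extends to a ball twice as large:
\begin{equation}\label{eqn:wide}
	\norm{S_x(f-Q_{\tilde x})}_{C^{k,\alpha}(\tilde B_1)}\leq Cr^q.
\end{equation}
As in \cite[Remark 6.7]{GY}, we compare the polynomials at nearby points. Let $y\in\hat B_{cr}(x)$, so that $(1-c)r<\rho(y)<2r$. The ball $\hat B_{c\rho(y)}(y)$ lies in $\hat B_2$, within distance $4r<\delta$ of both $\tilde x$ and $\tilde y$. By (H2) for $f$, we have $\abs{Q_{\tilde y}-Q_{\tilde x}}\leq2(4r)^q$ there. In other words, $S_y(Q_{\tilde y}-Q_{\tilde x})$ is bounded by $Cr^q$ on $\tilde B_1$. It belongs to the finite dimensional space $\mathcal T_q$, so its $C^{k,\alpha}(\tilde B_{1/2})$ norm is also at most $Cr^q$. Adding (H3) for $f$ at $y$, we obtain
\begin{equation*}
	\norm{S_y(f-Q_{\tilde x})}_{C^{k,\alpha}(\tilde B_{1/2})}\leq Cr^q.
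\end{equation*}
Now $S_x$ and $S_y$ differ by a similarity of ratio $\rho(y)/r\in(1-c,2)$, and $y$ is arbitrary. So the $C^{k,\alpha}$ norm of $S_x(f-Q_{\tilde x})$ is at most $Cr^q$ on the ball of radius $c(1-c)/2$ about each point of $\tilde B_1$. This proves \eqref{eqn:wide}.

Finally, $\hat B_{cr}(x)\subset\hat B_{2r}(\tilde x)$. By \eqref{eqn:H2}, the function $w=S_x(u-P_{\tilde x})$ therefore satisfies
\begin{equation*}
	\abs w\leq Cr^{q+2}\quad\text{and}\quad\Lap w=r^2S_x(f-Q_{\tilde x})
\end{equation*}
on the Euclidean ball $\tilde B_1$. Then (E2) and \eqref{eqn:wide} give $\norm{w}_{C^{k+2,\alpha}(\tilde B_{1/2})}\leq Cr^{q+2}$, which is (H3) for $u$ at $x$. \qed

\end{document}
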